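\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\Ind}[1]{\mathrm{Ind}\mbox{-}#1}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Am}{Am}

\begin{document}

\title{Topological Galois Theory\\ up to Compact Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
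\maketitle

\begin{abstract}
Caramello's representation theorem identifies the topos of atomic sheaves on an amalgamation category with the topos of continuous actions of a topological group, provided that a universal ultrahomogeneous ind-object is given. We reach the same conclusion from an ind-object which is universal and ultrahomogeneous only up to compact extensions. We deduce a criterion on the site, with no bound on its size, which contains both Fra\"iss\'e's theorem and the representation theorem for coherent atomic toposes. It leads to characterizations of the sites of locally Roelcke precompact and of almost metrizable non-archimedean groups. We also show that our hypothesis cannot be made one-sided: there is an atomic topos of continuous actions of a topological monoid which is not the topos of continuous actions of any topological group.
\end{abstract}

\tableofcontents

\section{Introduction}

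The aim of this paper is to weaken the hypothesis under which an atomic site gives rise to a topological Galois theory, and to show that a natural further weakening is impossible.

We first recall the theorem to be improved. Let $\C$ be a small non-empty category with the \emph{amalgamation property} (AP: every span can be completed to a commutative square) and the \emph{joint embedding property} (JEP: any two objects map to a third). An object $u$ of the ind-completion $\Ind{\C}$ is \emph{universal} if every set $\Hom(c,u)$, for $c\in\C$, is non-empty. It is \emph{ultrahomogeneous} if $\Aut(u)$ acts transitively on each of these sets. Caramello \cite[Theorem 3.5]{Car} proved that an object with both properties determines an equivalence
\[
\Sh(\C\op,J_{at})\simeq \Cont(\Aut(u)),
\]
where $J_{at}$ is the atomic topology and $\Cont(G)$ is the topos of continuous actions of $G$ on discrete sets. In classical Galois theory, $\C$ consists of the finite separable extensions of a field and $u$ is a separable closure.

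The difficulty in applying the theorem is to find $u$. It need not exist, since the topos may have no points at all \cite{Mak}. The existence results closest to ours are the following.
\begin{enumerate}[(i)]
\item The object $u$ exists if $\C$ has a Fra\"iss\'e sequence, for instance if $\C$ is countable. There are transfinite versions for categories closed under suitable chains \cite{CarF,Kub}.
\item It exists if the topos is coherent, by Blass and \v{S}\v{c}edrov \cite{BS}; see also the classification of pre-Galois categories by Harman and Snowden \cite{HS}.
\item It exists if the site has enough Galois coverings and satisfies a cardinality condition, by Kondo and Yasuda \cite{KY}. They raise the problem of finding conditions which do not involve Galois coverings.
\end{enumerate}

In the classical case one starts from the base field, which becomes universal and ultrahomogeneous only after algebraic extension. We shall do the same in general. The role of the finite extensions is played by a \emph{compact class} $\PP$ of arrows, along which the possible amalgams form compact spaces. The role of the algebraic extensions is played by the directed unions of such arrows, called \emph{$\PP$-extensions}. Instead of an automorphism carrying an arrow $\chi$ to an arrow $\chi'$, we ask only for a pair of $\PP$-extensions $f,f'$ with
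\[
f\circ\chi=f'\circ\chi'.
\]
Our main result, Theorem \ref{main}, says that an ind-object which is universal and ultrahomogeneous in this relaxed sense still yields an equivalence $\Sh(\C\op,J_{at})\simeq\Cont(G)$. Caramello's theorem is the case in which $\PP$ consists of the isomorphisms.

The relaxed hypothesis can be checked without knowing any point of the topos. Theorem \ref{fraisse} derives it from a condition on a single sequence of arrows of $\C$. Countable Fra\"iss\'e sequences and coherent sites are the two extreme cases of this condition. For example, the topos has the form $\Cont(G)$ as soon as there is \emph{one} object over which every span has finitely many inequivalent amalgams. In section \ref{recognition} we show that this property characterizes the sites of locally Roelcke precompact groups, and we characterize those of almost metrizable groups in a similar way.

Our hypothesis is symmetric in $f$ and $f'$. If the condition on $f$ were dropped then, already for the class of isomorphisms, automorphisms would be replaced by endomorphisms. The topos is then still a topos of continuous actions of a topological \emph{monoid}, in the sense of Rogers \cite{Rog}. In Theorem \ref{counter} we construct, in ZFC, a site of the least possible size $\aleph_1$ for which such a monoid exists but no group does. The familiar pointed atomic toposes without a topological Galois group, which come from inverse systems of groups with trivial limit \cite{HiSt}, cannot serve this purpose, because all the endomorphisms of their points are invertible.

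Several of our tools are classical. Amalgamation by compactness and the construction of automorphisms along a chain are adapted from model theory \cite{Hod}. Barto\v{s} and Kubi\'s \cite{BK} use amalgamation of infinite embeddings in a related way to build uncountable homogeneous structures. The model theory of \emph{Polish} locally Roelcke precompact groups is due to Ben Yaacov and Tsankov \cite{BT}. Our counterexample combines Tits' description of the automorphisms of a tree \cite{Ser} with ordinal labels in the spirit of Henkin's empty inverse limit \cite{Hen}.

\section{Atomic sites and their amalgams}

Throughout, $\C$ is a small non-empty category satisfying AP and JEP. We write $\E(\C)=\Sh(\C\op,J_{at})$, and $l:\C\op\to\E(\C)$ for the canonical functor.

\subsection{Transitive actions}

We use the following standard facts \cite{Car,El}. The topos $\E(\C)$ is two-valued and each of its objects is a coproduct of atoms. The objects $l(c)$ are atoms, every atom is a quotient of one of them, and all arrows between atoms are epimorphisms. The points of $\E(\C)$ correspond to the universal objects $u$ of $\Ind{\C}$ such that every arrow $a\to u$ extends along every arrow $a\to b$ of $\C$. The inverse image of the point sends $l(c)$ to $\Hom(c,u)$.

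A monoid $M$ acts \emph{transitively} on a set if for all $x,y$ there is $m\in M$ with $mx=y$. Submonoids of $\End(u)$ carry the topology of pointwise convergence on the sets $\Hom(c,u)$. The next proposition is due to Caramello for groups, and for monoids it is an instance of the theory of Rogers \cite{Rog,RogT}. We include a direct proof.

\begin{proposition}\label{transitive}
Let $u\in\Ind{\C}$ be universal, and let $M\subseteq\End(u)$ be a submonoid acting transitively on every set $\Hom(c,u)$. Then $\E(\C)\simeq\Cont(M)$, with $l(c)$ corresponding to $\Hom(c,u)$. Conversely, if $\E(\C)\simeq\Cont(G)$ for a topological group $G$, then $\Ind{\C}$ has a universal ultrahomogeneous object.
\end{proposition}

\begin{proof}
Given $j:a\to b$ and $\chi:a\to u$, choose $\xi:b\to u$ and $m\in M$ with $m\xi j=\chi$. This shows that $u$ defines a point; let $F$ be its inverse image. For an atom $A$, the $M$-set $F(A)$ is a quotient of some $\Hom(c,u)$, so it is non-empty, transitive and continuous. Hence $F$ takes values in $\Cont(M)$ and identifies the subobjects of any $X$ with the invariant subsets of $F(X)$. In particular $F$ is conservative. Considering graphs of maps, we see that it is full and faithful.

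Let $X$ be a continuous $M$-set. For finitely many elements of $X$ there is a \emph{support}, that is, an arrow $\chi:c\to u$ such that every $m$ with $m\chi=\chi$ fixes them. For any $n\in M$ there is $k\in M$ with $kn\chi=\chi$, and then $kn$ fixes these elements. It follows that every $n$ acts injectively on $X$, and that $X$ is the disjoint union of its orbits $Mx$.

Let $\chi$ be a support of $x$, and suppose that $m\chi=m'\chi$. Choose $n$ with $nm\chi=\chi$. Then $nmx=x=nm'x$, so $mx=m'x$. Thus $m\chi\mapsto mx$ is an equivariant surjection $F(l(c))\to Mx$. Its kernel is $F(R)$ for an equivalence relation $R$ on $l(c)$, and $Mx\cong F(l(c)/R)$. So $F$ is essentially surjective.

For the converse, take the point given by the forgetful functor of $\Cont(G)$, whose atoms are the non-empty transitive $G$-sets.
\end{proof}

\subsection{Joins and amalgams}

We say that $\C$ \emph{has joins} if the following conditions hold:
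\begin{enumerate}[(i)]
\item all its arrows are monic;
\item any two subobjects $b,c$ of an object have a least upper bound $b\vee c$, and this is preserved by composition with any arrow;
\item two arrows out of $b\vee c$ which agree on $b$ and on $c$ are equal.
\end{enumerate}
A hereditary class of finitely generated structures, with embeddings as arrows, has joins. So does the \emph{atomic completion} $\C_{at}$ of any $\C$, which is the opposite of a skeleton of the category of atoms of $\E(\C)$: the join of two quotients of an atom is its image in their product. By the Comparison Lemma, $\E(\C_{at})\simeq\E(\C)$. There is thus no loss in assuming that $\C$ has joins, and we do so until the end of section \ref{repres}.

All the arrows of $\Ind{\C}$ are then monic, and we often treat them as inclusions. A subobject of an ind-object is \emph{finite} if it is represented by an arrow from an object of $\C$. Every ind-object is the colimit of its finite subobjects. These have binary joins, which all arrows preserve.

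Let $S(b,c)$ be the set of isomorphism classes of cospans $b\to d\leftarrow c$ with $d=b\vee c$. Arrows $b\to b'$ and $c\to c'$ induce a \emph{restriction map} $S(b',c')\to S(b,c)$, obtained by taking the join of $b$ and $c$. For a span $b\leftarrow a\to c$, we denote by
\[
\Am_a(b,c)\subseteq S(b,c)
\]
the set of those cospans which complete it to a commutative square, and we call them its \emph{amalgams}. This set is non-empty by AP. In $\C_{at}$ it is the set of atoms of the corresponding fibre product in $\E(\C)$.

\subsection{Compact classes}

\begin{definition}\label{compact}
A set $\PP$ of arrows of $\C$ is a \emph{compact class} if:
\begin{enumerate}[(P1)]
\item it contains the isomorphisms and is closed under composition;
\item for every $a\to b$ in $\PP$, every $a\to c$ and every amalgam $b\to d\leftarrow c$, the arrow $c\to d$ is in $\PP$;
\item the sets $S(b,c)$ admit Hausdorff topologies for which all restriction maps are continuous and $\Am_a(b,c)$ is compact whenever $a\to b$ is in $\PP$.
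\end{enumerate}
Given an arrow $v\to w$ of $\Ind{\C}$, a \emph{$\PP$-pair} $(a,b)$ consists of finite subobjects $a$ of $v$ and $b$ of $w$ such that $a\leq b$ and the inclusion is in $\PP$. The arrow is a \emph{$\PP$-extension} if every finite subobject of $w$ is contained in the second member of a $\PP$-pair.
\end{definition}

If the sets of amalgams in (P3) are finite, the discrete topologies will do. In particular the isomorphisms form a compact class, whose extensions are the isomorphisms of $\Ind{\C}$.

Fix a compact class $\PP$. By (P2), if $(a,b)$ is a $\PP$-pair and $a'\geq a$ is a finite subobject of $v$, then $(a',a'\vee b)$ is a $\PP$-pair. Hence the $\PP$-pairs of a $\PP$-extension form a directed set, cofinal in each coordinate.

\begin{lemma}\label{closure}
Let $v\to w\to z$ be arrows of $\Ind{\C}$.
\begin{enumerate}[(i)]
\item If both are $\PP$-extensions, so is their composite.
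\item If the composite is a $\PP$-extension, so is $w\to z$.
\end{enumerate}
Moreover, if all the transition arrows of a chain are $\PP$-extensions, so are the arrows to its colimit.
\end{lemma}

\begin{proof}
(i) Let $(b,e)$ be a $\PP$-pair for $w\to z$, and choose a $\PP$-pair $(a,b')$ for $v\to w$ with $b\leq b'$. Both inclusions $a\leq b'\leq b'\vee e$ are in $\PP$, so $(a,b'\vee e)$ is a $\PP$-pair for the composite.

(ii) A $\PP$-pair for $v\to z$ is also one for $w\to z$.

The last assertion holds because a finite subobject of the colimit lies in a member of the chain.
\end{proof}

\begin{lemma}\label{amalgamation}
\begin{enumerate}[(i)]
\item A $\PP$-extension $v\to w$ and an arbitrary arrow $v\to v'$ can be completed to a commutative square $w\to w'\leftarrow v'$ in which $v'\to w'$ is a $\PP$-extension. If $v\to v'$ is a $\PP$-extension, then $w\to w'$ can be taken to be one as well.
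\item For any set of $\PP$-extensions $k_i:v\to w_i$ there are $\PP$-extensions $j:v\to z$ and $h_i:w_i\to z$ with $h_ik_i=j$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I$ be the directed set of triples $i=(a,b,c)$, where $(a,b)$ is a $\PP$-pair for $v\to w$ and $c$ is a finite subobject of $v'$ containing $a$. The sets $\Am_a(b,c)$ form an inverse system over $I$ of non-empty compact Hausdorff spaces. Its limit is therefore non-empty.

An element of the limit gives cospans $b\to d_i\leftarrow c$ and, for $i\leq i'$, arrows $d_i\to d_{i'}$ compatible with them. These arrows are unique because $d_i=b\vee c$, so they form a diagram. Let $w'$ be its colimit. The cospans induce arrows $w\to w'\leftarrow v'$ which agree on $v$. Each $c\to d_i$ is in $\PP$ by (P2), so $v'\to w'$ is a $\PP$-extension.

Suppose that $v\to v'$ is also a $\PP$-extension. Given $i=(a,b,c)$, choose a $\PP$-pair $(a',c')$ for it with $c\leq c'$. By (P2), $(b\vee a',b\vee c')$ is a $\PP$-pair for $w\to w'$, and its second member contains $d_i$.

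(ii) Well-order the indices and build a chain starting from $z_0=v$. Obtain $z_{i+1}$ by applying (i) to $k_i$ and $v\to z_i$, and take colimits at limit stages. By Lemma \ref{closure}, all the arrows involved are $\PP$-extensions.
\end{proof}

\section{A representation theorem}\label{repres}

\subsection{Statement in terms of ind-objects}

\begin{definition}\label{relative}
Let $v$ be an object of $\Ind{\C}$.
\begin{itemize}
\item $v$ is \emph{universal up to $\PP$} if every object of $\C$ maps to some $\PP$-extension of $v$.
\item $v$ is \emph{ultrahomogeneous up to $\PP$} if for every $\PP$-extension $v\to w$ and all $\chi,\chi':c\to w$ with $c\in\C$ there are $\PP$-extensions $f,f':w\to w'$ such that $f\chi=f'\chi'$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $\C$ be a small non-empty category with joins, satisfying AP and JEP, and let $\PP$ be a compact class in $\C$. Suppose that $v\in\Ind{\C}$ is universal and ultrahomogeneous up to $\PP$. Then there is a $\PP$-extension $v\to u$ with $u$ universal and ultrahomogeneous, and the functor $c\mapsto\Hom(c,u)$ induces an equivalence
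\[
\Sh(\C\op,J_{at})\simeq\Cont(\Aut(u)).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{amalgamation}(ii), $v$ has a universal $\PP$-extension $u_0$. We construct $\PP$-extensions $j_n:u_n\to u_{n+1}$, and sets $\Phi_n$ of $\PP$-extensions $u_n\to u_{n+1}$, such that:
\begin{enumerate}[(a)]
\item for all $\chi,\chi':c\to u_n$ with $c\in\C$ there is $f\in\Phi_n$ with $f\chi=j_n\chi'$;
\item if $n\geq 1$, then for every $f\in\Phi_{n-1}$ there is $f^{+}\in\Phi_n$ with $f^{+}f=j_nj_{n-1}$.
\end{enumerate}

Suppose that $u_n$ has been constructed; it is a $\PP$-extension of $v$. Let $i$ range over the set of all instances of (a) and (b) at stage $n$. For each $i$ we choose $\PP$-extensions $s_i,k_i:u_n\to w_i$ as follows. For an instance of (a), the hypothesis on $v$ provides them with $s_i\chi=k_i\chi'$. For an instance of (b), Lemma \ref{amalgamation}(i), applied to the two $\PP$-extensions $f$ and $j_{n-1}$, provides them with $s_if=k_ij_{n-1}$. By Lemma \ref{amalgamation}(ii) there are $\PP$-extensions $j_n:u_n\to u_{n+1}$ and $h_i:w_i\to u_{n+1}$ with $h_ik_i=j_n$. The set $\Phi_n$ of all the arrows $h_is_i$ then satisfies (a) and (b).

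Let $u$ be the colimit of the $u_n$ along the $j_n$. It is a universal $\PP$-extension of $v$. Any two arrows $\chi,\chi':c\to u$ factor through some $u_n$. Choose $f_n\in\Phi_n$ for them as in (a), and put $f_{m+1}=f_m^{+}$ for $m\geq n$. Then
\[
f_{m+2}\,j_{m+1}\,j_m=f_{m+2}\,f_{m+1}\,f_m=j_{m+2}\,j_{m+1}\,f_m .
\]
Thus $f_n,f_{n+2},\ldots$ define an endomorphism $g$ of $u$, and $f_{n+1},f_{n+3},\ldots$ define an endomorphism $g'$. By (b), $g'g=gg'=1_u$, and by (a), $g\chi=\chi'$. So $u$ is ultrahomogeneous, and Proposition \ref{transitive} gives the equivalence.
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item For a category without joins one applies the theorem to $\C_{at}$. A universal ultrahomogeneous object of $\Ind{\C}$ defines a point of the topos, and hence an object of $\Ind{\C_{at}}$ with the same two properties and the same automorphism group. Taking for $\PP$ the isomorphisms, we recover \cite[Theorem 3.5]{Car} for every $\C$.
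\item By the converse part of Proposition \ref{transitive}, the existence of a pair $(\PP,v)$ as in the theorem is also necessary for $\E(\C)$ to be of the form $\Cont(G)$.
\end{enumerate}
\end{remarks}

\subsection{A criterion in terms of the site}

\begin{definition}
A sequence $c_0\to c_1\to\cdots$ in $\C$ is a \emph{$\PP$-Fra\"iss\'e sequence} if for every $c_n\to e$ in $\PP$ and every $e\to d$ in $\C$ there is $m\geq n$ with the following property: for each amalgam $e'\in\Am_{c_n}(e,c_m)$, the span $e'\leftarrow e\to d$ can be completed to a commutative square $e'\to d'\leftarrow d$ with $e'\to d'$ in $\PP$.
\end{definition}

When $\PP$ consists of the isomorphisms, this says that for every $c_n\to d$ there is an arrow $d\to c_m$ under $c_n$, which is the usual notion of Fra\"iss\'e sequence \cite{Kub}. When $\PP$ contains all arrows, every sequence qualifies.

\begin{theorem}\label{fraisse}
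Let $\PP$ be a compact class in $\C$. The colimit $v$ of a $\PP$-Fra\"iss\'e sequence is universal and ultrahomogeneous up to $\PP$. Consequently $\E(\C)\simeq\Cont(\Aut(u))$ for a $\PP$-extension $u$ of $v$.
\end{theorem}

\begin{proof}
Let $v\to w$ be a $\PP$-extension. We first prove:
\begin{quote}
$(*)$ For every finite subobject $b$ of $w$ and every $b\to d$ in $\C$, there are a finite subobject $b'\geq b$ of $w$ and a commutative square $b'\to d'\leftarrow d$ under $b$ with $b'\to d'$ in $\PP$.
\end{quote}
Choose a $\PP$-pair $(c_n,e)$ with $b\leq e$. By AP we may assume that $b=e$. Take $m$ as in the definition. The join $b'=e\vee c_m$ in $w$ is an amalgam of $e$ and $c_m$ over $c_n$, which gives $(*)$. By AP and (P2), $b'$ can moreover be enlarged to contain any given finite subobject of $w$.

Let $c\in\C$, and choose arrows $c_0\to d\leftarrow c$. Apply $(*)$ to $w=v$ and $c_0\to d$, and then Lemma \ref{amalgamation}(i) to $b'\to d'$ and $b'\to v$. This gives a $\PP$-extension of $v$ to which $c$ maps. So $v$ is universal up to $\PP$.

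Now let $w$ be any $\PP$-extension of $v$, and let $\chi,\chi':c\to w$ have images $b_{-1}$ and $b_0$. Put $d_0=c$, and map $b_{-1}$ and $b_0$ to $d_0$ by the inverses of $\chi$ and $\chi'$. For $k=0,1,\ldots$ in turn, apply $(*)$ to the arrow $b_{k-1}\to d_k$ obtained so far. This yields a finite subobject $b_{k+1}\geq b_{k-1}\vee c_k$ of $w$, an arrow $d_k\to d_{k+1}$, and an arrow $b_{k+1}\to d_{k+1}$ in $\PP$ extending $b_{k-1}\to d_k\to d_{k+1}$.

Let $z$ be the colimit of the $d_k$. Let $w_1$ and $w_2$ be the unions of the $b_k$ for $k$ odd and for $k$ even, respectively. The induced arrows $w_i\to z$ are $\PP$-extensions. So are the inclusions $w_i\to w$, by Lemma \ref{closure}(ii), because $w_i$ contains $v$. Using Lemma \ref{amalgamation}(i), amalgamate $w$ and $z$ over $w_1$ to get $z'$, and then $w$ and $z'$ over $w_2$ to get $z''$. We obtain two $\PP$-extensions $f,f':w\to z''$, and both $f\chi$ and $f'\chi'$ are equal to the composite $d_0\to z\to z''$.

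The last assertion follows from Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{local}
Suppose that the sets $S(b,c)$ carry Hausdorff topologies making the restriction maps continuous. Suppose also that there is an object $c_0$ such that $\Am_a(b,c)$ is compact whenever $a$ admits an arrow from $c_0$. Then $\Ind{\C}$ has a universal ultrahomogeneous object $u$, and $\E(\C)\simeq\Cont(\Aut(u))$.
\end{corollary}

\begin{proof}
Let $\PP$ consist of the isomorphisms and of the arrows whose domain admits an arrow from $c_0$. This is a compact class, and the constant sequence at $c_0$ is $\PP$-Fra\"iss\'e.
\end{proof}

\section{Recognizing toposes of continuous actions}\label{recognition}

In this section $\C$ need not have joins. A topological group is \emph{non-archimedean} if its open subgroups form a basis of neighbourhoods of the identity. All the groups $\Aut(u)$ have this property.

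\subsection{Locally Roelcke precompact groups}

A non-archimedean group $U$ is \emph{Roelcke precompact} if $V\backslash U/V'$ is finite for all open subgroups $V,V'$. It is \emph{locally Roelcke precompact} if it has a Roelcke precompact open subgroup. Two completions of a span to a commutative square are \emph{equivalent} if they map compatibly to a third.

\begin{theorem}\label{roelcke}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\C$ has an object $c_0$ such that every span $b\leftarrow c_0\to b'$ has finitely many completions up to equivalence;
\item $\E(\C)$ has an atom $A$ such that $B\times_AB'$ has finitely many atoms for all atoms $B,B'$ over $A$;
\item $\E(\C)\simeq\Cont(G)$ for a locally Roelcke precompact non-archimedean group $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The completions of a span $b\leftarrow c_0\to b'$ are the elements of the pullback of the representable presheaves. Each of them determines an atom of $l(b)\times_{l(c_0)}l(b')$, and every atom arises in this way. Sheafification preserves pullbacks and sends only the empty presheaf to $0$. Hence two completions determine the same atom exactly when they are equivalent.

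Every atom over $l(c_0)$ is a quotient, over $l(c_0)$, of $l(b)$ for some arrow $c_0\to b$. So (i) implies (ii). The property in (ii) passes from $A$ to any atom $A'$ over $A$, since $B\times_{A'}B'$ is a subobject of $B\times_AB'$. Choosing $A'$ of the form $l(c_0)$, we see that (ii) implies (i).

The same observation shows that, under (ii), Corollary \ref{local} applies to $\C_{at}$ with the discrete topologies. So each of (ii) and (iii) implies that $\E(\C)\simeq\Cont(G)$ with $G$ non-archimedean. In such a topos, for open subgroups $V,V'\subseteq U$, the atoms of $G/V\times_{G/U}G/V'$ are indexed by $V\backslash U/V'$. Thus $G/U$ has the property in (ii) if and only if $U$ is Roelcke precompact.
\end{proof}

\begin{remark}
The case $A=1$ is the coherent case of \cite{BS,HS}. The atomic sites with finite hom-sets of \cite{KY} also satisfy (i), since in them every arrow is dominated by a Galois covering with finite group.
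\end{remark}

We deduce a description of all the toposes $\Cont(G)$ which mentions neither points nor automorphisms. Recall that a geometric morphism is \emph{connected} if its inverse image is full and faithful.

\begin{corollary}
A Grothendieck topos $\mathcal{F}$ is equivalent to $\Cont(G)$ for some topological group $G$ if and only if there is a connected morphism $\E(\C)\to\mathcal{F}$ for some $\C$ satisfying condition (i) of Theorem \ref{roelcke}.
\end{corollary}

\begin{proof}
If $\mathcal{F}=\Cont(G)$, take for $\C$ the abstract group $G$, viewed as a category with one object.

Conversely, by Theorem \ref{roelcke} we may regard $\mathcal{F}$ as a full subcategory of some $\Cont(H)$, closed under finite limits and all colimits. It is closed under subobjects, since these are classified by arrows to $1+1$. So $\mathcal{F}$ is atomic and two-valued, and its atoms are transitive $H$-sets. Now apply Proposition \ref{transitive} to the opposite of its category of atoms, with $u$ given by the forgetful functor and $M$ the image of $H$.
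\end{proof}

\subsection{Almost metrizable groups}

A topological group $G$ is \emph{almost metrizable} if it has a compact subgroup with a countable basis of neighbourhoods in $G$. An arrow $B\to A$ between atoms has \emph{finite degree} $n$ if its pullback to some atom $A'$ over $A$ is a coproduct of $n$ copies of $A'$. Such arrows are closed under composition. The pullback of $B\to A$ to any atom over $A$ is a coproduct of atoms of finite degree, whose degrees add up to $n$. The arrows of finite degree therefore form a compact class $\PP_{fd}$ in $\C_{at}$.

\begin{theorem}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\C_{at}$ contains a sequence $c_0\to c_1\to\cdots$ such that, for every arrow $c_n\to d$, there are $m\geq n$ and an amalgam $d'\in\Am_{c_n}(d,c_m)$ with $c_m\to d'$ of finite degree;
\item $\E(\C)\simeq\Cont(G)$ for an almost metrizable non-archimedean group $G$.
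\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ We check that the sequence is $\PP_{fd}$-Fra\"iss\'e. Let $c_n\to e$ have finite degree, and let $e\to d$ be arbitrary. The cardinality of $\Am_{c_n}(e,c_k)$ is non-decreasing in $k$ and bounded by the degree. Choose $k$ for which it is largest, and let $e_1,\ldots,e_r$ be the amalgams. Each $e_i$ then has exactly one amalgam with $c_m$ over $c_k$, for every $m\geq k$.

Let $d_i$ be an amalgam of $e_i$ and $d$ over $e$. By (i) and (P2) there is one $m\geq k$ such that each $d_i$ has an amalgam $d_i'$ with $c_m$ over $c_k$ which is of finite degree over $c_m$. Any $e'\in\Am_{c_n}(e,c_m)$ restricts to some $e_i$, and by uniqueness it is the join of $e_i$ and $c_m$ in $d_i'$. The arrow $e'\to d_i'$ has finite degree by (P2), as required.

Let $u$ be given by Theorem \ref{fraisse}, and put $G=\Aut(u)$. Let $U_n$ be the stabilizer of $c_n\to u$, and put $K=\bigcap_nU_n$. Every $\chi:c\to u$ factors through the second member of a $\PP_{fd}$-pair $(c_n,e)$, so its $U_n$-orbit is finite for large $n$. Consider an ultrafilter on $G$ containing all the $U_n$. For each $\chi$, the functions $g\mapsto g\chi$ and $g\mapsto g^{-1}\chi$ are constant on a member of the ultrafilter. Their values define mutually inverse automorphisms of $u$, so the ultrafilter converges to an element of $K$. It follows that $K$ is compact and that every neighbourhood of $K$ contains some $U_n$.

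$(ii)\Rightarrow(i)$ Let $K$ be a compact subgroup with a countable basis of neighbourhoods. An open subgroup $V$ has finitely many $K$-conjugates, so it contains an open subgroup $V'$ normalized by $K$. The open subgroups $KV'$ form a basis of neighbourhoods of $K$, so there is a decreasing basis $(U_n)$ consisting of open subgroups. Put $c_n=G/U_n$. An arrow $c_n\to d$ corresponds to an open subgroup $V\subseteq U_n$. Choose $m\geq n$ with $U_m\subseteq KV'$. Then $V\cap U_m$ has finite index in $U_m$, and we can take $d'=G/(V\cap U_m)$.
\end{proof}

\section{Endomorphisms in place of automorphisms}\label{monoids}

We now show that Theorem \ref{main} fails, even for the class of isomorphisms, if only one of the arrows $f,f'$ in Definition \ref{relative} is required to be a $\PP$-extension.

\begin{theorem}\label{counter}
There is a category $\C$ satisfying AP and JEP, with $\aleph_1$ objects and finite hom-sets, such that:
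\begin{enumerate}[(i)]
\item $\Ind{\C}$ has a universal object $u$ such that $\End(u)$ acts transitively on every set $\Hom(c,u)$, so that $\E(\C)\simeq\Cont(\End(u))$;
\item $\E(\C)$ is not equivalent to $\Cont(G)$ for any topological group $G$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. A single endomorphism can always be made invertible by passing to the colimit of its iterates. The obstruction must therefore involve at least two automorphisms, and we shall find it in their commutator.

\subsection{Towers of trees}

By a \emph{tree} we mean a non-empty connected simple graph without cycles, each edge of which is directed from its \emph{tail} to its \emph{head}. A \emph{collision} is an unordered pair of distinct edges with the same head. In a \emph{marked tree}, each collision carries a countable ordinal, its \emph{mark}. An \emph{embedding} of marked trees is an injection on vertices which preserves directed edges and marks.

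For a non-zero limit ordinal $\beta$, the word \emph{eventually} will mean `for all sufficiently large $\alpha<\beta$'.

\begin{definition}
A \emph{tower} $X$ of height $\lambda$, where $0<\lambda\leq\omega_1$, consists of marked trees $X_\alpha$ for $\alpha<\lambda$ and of a functorial family of \emph{projections} $X_\beta\to X_\alpha$, $x\mapsto x|\alpha$, for $\alpha\leq\beta$. The projections are maps on vertices, and we require that:
\begin{enumerate}[(T1)]
\item they send adjacent vertices to adjacent or equal vertices;
\item all the marks in $X_\alpha$ are greater than $\alpha$;
\item for every limit $\beta<\lambda$ and every finite subtree $K\subseteq X_\beta$, the projection $K\to X_\alpha$ is eventually an embedding.
\end{enumerate}
\end{definition}

Apart from (T3), projections need not respect directions or marks. A \emph{subtower} is given by subtrees on an initial segment of the levels, closed under the projections. An \emph{embedding} of a tower into one of at least the same height is a family of embeddings of the levels which commutes with the projections.

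A tower is \emph{finite} if it has a top level, this level is finite, and all the projections are surjective. A finite subtree of any $X_\alpha$ generates a finite subtower of $X$. A tower is \emph{full} if it has height $\omega_1$ and every vertex lies on a \emph{branch}, that is, on a family $(x_\alpha)_{\alpha<\omega_1}$ compatible with the projections. A full tower is the directed union of its finite subtowers.

\begin{lemma}\label{commutator}
Let $g,h$ be automorphisms of a tower $Y$ of height $\omega_1$. Then $t=hgh^{-1}g^{-1}$ fixes a vertex of $Y_0$.
\end{lemma}

\begin{proof}
Suppose not. Then $t$ fixes no vertex of any $Y_\alpha$. It inverts no edge, since it preserves directions. By a theorem of Tits \cite[I.6.4]{Ser}, an automorphism of a tree with these two properties preserves a unique doubly infinite path, and acts on it by a non-trivial translation. Let $L_\alpha\subseteq Y_\alpha$ be this path.

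There is a function $Y_\alpha\to\mathbb{Z}$, unique up to an additive constant, which increases by $1$ from the tail to the head of every edge. Each automorphism changes it by a constant, so the commutator $t$ preserves it. The function is therefore periodic on $L_\alpha$ and attains a maximum there. At a maximum, the two edges of $L_\alpha$ form a collision. Let $\mu(\alpha)$ be the least mark of a collision contained in $L_\alpha$. By (T2), $\mu(\alpha)>\alpha$.

Let $\beta$ be a limit ordinal and let $x\in L_\beta$. By (T3) the segment $[x,t^2x]$ eventually embeds in $Y_\alpha$. For such $\alpha$ put $y=x|\alpha$. The distinct vertices $y,ty,t^2y$ lie in this order on a path. So the translates of $[y,ty]$ form a $t$-invariant doubly infinite path, which must be $L_\alpha$. Every collision in $L_\beta$ is a translate of one in $[x,t^2x]$, and likewise for $L_\alpha$ and $[y,t^2y]$. Hence $\mu(\alpha)=\mu(\beta)$ eventually.

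Now choose a limit ordinal $\beta<\omega_1$ such that $\mu(\alpha)<\beta$ for all $\alpha<\beta$. We obtain $\mu(\beta)<\beta$, a contradiction.
\end{proof}

\subsection{Gluing towers}

Let $A\subseteq B$ be towers of height $\omega_1$. We say that $A$ is \emph{closed} in $B$ if, for every limit $\beta$ and every $x\in B_\beta\setminus A_\beta$, we have $x|\alpha\notin A_\alpha$ eventually. An embedding is closed if its image is.

An edge of $B_\alpha$ is \emph{entering} if its head is in $A_\alpha$ and its tail is not. If $A$ is closed, an entering edge at a limit level eventually projects to entering edges. We say that $A$ is \emph{tame} in $B$ if it is closed and there is a function $\rho$ from the entering edges to $\omega_1$ such that, for $e$ at level $\beta$,
\[
\rho(e)>\beta,\qquad\text{and}\qquad \rho(e|\alpha)=\rho(e)\ \text{eventually if $\beta$ is a limit.}
\]
Closed embeddings compose. So do tame inclusions $A\subseteq B\subseteq B'$: an edge entering $A$ has its tail either in $B$ or outside $B$, and we use the function given for the first or for the second inclusion accordingly.

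\begin{lemma}\label{gluing}
Let $Z$ be a full tower. For each $i$ in a set, let $A^i$ be tame in a full tower $B^i$, and let $f_i:A^i\to Z$ be a closed embedding. Then $Z$ is tame in a full tower $Z'$ such that every $f_i$ extends to a closed embedding $B^i\to Z'$.
\end{lemma}

\begin{proof}
Let $\rho_i$ witness the tameness of $A^i$. Form $Z'_\alpha$ by attaching disjoint copies of the trees $B^i_\alpha$ to $Z_\alpha$ along the $f_i$. This is a tree. The projections are induced, they satisfy (T1), and every vertex lies on a branch. We call $Z$ and the $B^i$ the \emph{pieces} of $Z'$. Every edge lies in a piece, and two different pieces meet only inside $Z$.

A collision contained in a piece keeps its mark. Call the other collisions \emph{new}. The common head of a new collision is in $Z$, and one or both of its edges are not in $Z$. Each such edge $e$ is an entering edge of a unique $B^i$. We mark the collision with the maximum of these one or two values $\rho_i(e)$. Then (T2) holds.

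Let $\beta$ be a limit ordinal. We claim:
\begin{quote}
$(**)$ If a vertex $x\in Z'_\beta$ is outside a piece $T$, then $x|\alpha$ is eventually outside $T$.
\end{quote}
If $x\notin Z$, then $x\in B^j\setminus A^j$ for a unique $j$. As $A^j$ is closed in $B^j$, the same is eventually true of $x|\alpha$, which then lies in no other piece. If $x\in Z$, then $T=B^i$ for some $i$, and the claim holds because $f_i$ is closed.

We verify (T3). Two distinct vertices of $Z'_\beta$ eventually have distinct projections: by (T3) if they lie in a common piece, and by $(**)$ otherwise. Directed edges, and the marks of collisions which are not new, are eventually preserved by (T3) in the pieces. Consider a new collision. One of its edges is an entering edge of some $B^i$, and so lies in no other piece, while the tail of the other edge is outside $B^i$. By $(**)$ this eventually remains true, so the projection is a new collision. Its edges in $Z$ stay in $Z$, and its other edges eventually project to entering edges with the same values of the functions $\rho_j$. Its mark is therefore eventually preserved.

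Thus $Z'$ is a full tower, and every piece is closed in it by $(**)$. The edges entering $Z$ are exactly the entering edges of the $B^i$, so the $\rho_i$ together show that $Z$ is tame.
\end{proof}

A \emph{root} of a full tower is a branch which is tame as a subtower.

\begin{lemma}\label{step}
Let $Z$ be a full tower with a root $r$, let $K$ be a finite subtower of $Z$, and let $p:K\to Z$ be an embedding. Then there are a full tower $B$ in which $Z$ is closed, a tame subtower $A$ of $B$ containing $K$, and a closed embedding $f:A\to Z$ extending $p$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the top level of $K$. Choose $k\in K_\gamma$, and let $k=y_0,\ldots,y_n=r_\gamma$ be the path from $k$ to $r_\gamma$ in $Z_\gamma$. For $\beta\leq\gamma$ put $B_\beta=Z_\beta$. For $\beta>\gamma$ obtain $B_\beta$ from $Z_\beta$ by adding new vertices $a^j_\beta$ and edges
\[
a^0_\beta\to a^1_\beta\to\cdots\to a^n_\beta\to r_\beta .
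\]
Define $a^j_\beta|\alpha$ to be $a^j_\alpha$ if $\alpha>\gamma$, and $y_j|\alpha$ otherwise. Each additional collision consists of the edge $a^n_\beta\to r_\beta$ and an edge $e$ of $Z_\beta$ with head $r_\beta$. We mark it with $\rho(e)$, where $\rho$ witnesses the tameness of $r$. The two properties of $\rho$ give (T2) and (T3) for these collisions. So $B$ is a full tower, and $Z$ is closed in it.

Put $A_\beta=K_\beta$ for $\beta\leq\gamma$, and $A_\beta=\{a^0_\beta\}$ for $\beta>\gamma$. Choose a branch $(b_\beta)$ of $Z$ through $p(k)$, and extend $p$ by $f(a^0_\beta)=b_\beta$. The levels of $A$ are finite, and for every limit $\beta$ the projection $A_\beta\to A_\alpha$ is eventually surjective. By (T3), a vertex outside a finite set eventually projects outside the image of that set. Hence $A$ is closed in $B$ and $f(A)$ is closed in $Z$. Finally, no edge enters $A$ above level $\gamma$, so the constant function $\gamma+1$ shows that $A$ is tame.
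\end{proof}

\subsection{Construction of the site}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $P$ be the path with vertices $x_{-5},\ldots,x_5$, in which every edge is directed from its odd to its even end and every collision has mark $1$. Let $U^0$ be the tower with $P$ at level $0$, with the same path directed from left to right at all the other levels, and with identity projections. It is full. The branch $r$ given by $x_{-5}$ is a root, as no edge enters it.

We construct full towers $U^0\subseteq U^1\subseteq\cdots$, each tame in the next, and sets $\Phi_n$ of closed embeddings $U^n\to U^{n+1}$. Suppose that $U^n$ has been constructed. Since tame inclusions compose, $r$ is a root of $U^n$. Apply Lemma \ref{gluing} to $Z=U^n$ and the following data:
\begin{enumerate}[(a)]
\item for every embedding $p$ of a finite subtower of $U^n$ into $U^n$, the inclusion $A\subseteq B$ and the embedding $f$ given by Lemma \ref{step};
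\item if $n\geq1$, for every $f\in\Phi_{n-1}$, the inclusion $U^{n-1}\subseteq U^n$ and the embedding $f$.
\end{enumerate}
Let $U^{n+1}$ be the resulting tower, and let $\Phi_n$ consist of the resulting closed embeddings, restricted to $U^n$ in case (a). Every $p$ as in (a), and every member of $\Phi_{n-1}$, extends to a member of $\Phi_n$. Therefore $U=\bigcup_nU^n$ is a full tower in which every embedding of a finite subtower into $U$ extends to an embedding $U\to U$.

Let $\C$ be a skeleton of the category of finite towers embeddable in $U$, with embeddings as arrows. It satisfies JEP because the finite subtowers of $U$ are directed. To complete a span $L\leftarrow K\to L'$, embed $L$ and $L'$ in $U$, compose the first embedding with a self-embedding of $U$ so that the two agree on $K$, and take a finite subtower containing both images. So $\C$ satisfies AP.

The hom-sets of $\C$ are finite, since an embedding is determined at the top level of its domain. By induction on $\alpha$, there are at most $\aleph_1$ finite towers with top level $\alpha$ up to isomorphism; for limit $\alpha$, such a tower is determined by a truncation, by (T3). Every $\alpha<\omega_1$ occurs, so $\C$ has $\aleph_1$ objects.

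The finite subtowers of $U$ define an object $u$ of $\Ind{\C}$, and $\Hom(K,u)$ is the set of embeddings $K\to U$. The self-embeddings of $U$ induce endomorphisms of $u$ which act transitively on these sets. With Proposition \ref{transitive}, this proves (i).

Suppose that (ii) fails. By Proposition \ref{transitive}, $\Ind{\C}$ has a universal ultrahomogeneous object $y$. Write $y$ as a directed colimit of finite towers, and let $Y$ be their levelwise colimit. By universality it has a non-empty tree at every level $\alpha<\omega_1$. It is a tower, since each instance of (T1)--(T3) involves finitely many vertices. The construction is functorial, so automorphisms of $y$ induce automorphisms of $Y$.

The path $P$ and its subpaths are, up to isomorphism, objects of $\C$ of height $1$. Choose an arrow $P\to y$, and identify $P$ with its image in $Y_0$. The maps $x_i\mapsto x_{-i}$ and $x_i\mapsto x_{i+2}$ (for $i\leq3$) preserve directions and marks. By ultrahomogeneity they extend to automorphisms $g$ and $h$ of $Y$, respectively. The commutator $t=hgh^{-1}g^{-1}$ satisfies
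\[
t(x_0)=x_4,\qquad t(x_1)=x_5 .
\]
By Lemma \ref{commutator}, $t$ fixes a vertex $z$ of $Y_0$. Then $z$ is equidistant from $x_0$ and $x_4$, so the vertex of $P$ nearest to $z$ is $x_2$. It is also equidistant from $x_1$ and $x_5$, so that vertex is $x_3$. This contradiction proves (ii).
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item The size $\aleph_1$ is optimal, since a countable category with AP and JEP has a Fra\"iss\'e sequence.
\item Properties (i) and (ii) pass to $\C_{at}$, which has joins. In that category the class of all arrows satisfies (P1) and (P2), and every sequence is Fra\"iss\'e for it. So (P3) cannot be omitted from Theorem \ref{fraisse}.
\item A topological monoid with a dense subgroup has an atomic topos of continuous actions (cf.\ \cite{Rog}). The theorem shows that atomicity does not force a monoid even to be Morita-equivalent to a topological group.
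\end{enumerate}
\end{remarks}

\section{Examples}

\subsection{First-order theories}

Let $\C$ consist of the finitely generated substructures of models of a complete first-order theory with quantifier elimination. After a choice of generators, $S(b,c)$ and $\Am_a(b,c)$ are closed subsets of a Stone space of types. The restriction maps are given by terms, so they are continuous. The class of all arrows is therefore compact, and we recover the classical existence of strongly $\omega$-homogeneous models realizing all types \cite{Hod}.

\subsection{Metric structures}

Let $\C$ be the category of finite metric spaces and isometric embeddings. The matrix of distances between $b$ and $c$ embeds $S(b,c)$ in $\mathbb{R}^{b\times c}$. If $a$ is non-empty, $\Am_a(b,c)$ is closed and bounded. So Corollary \ref{local} applies with $c_0$ a point, although the sets $S(b,c)$ are in general not compact.

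Similarly, consider any hereditary class of finite relational structures with AP and JEP, over a signature of any size, whose members carry an integer-valued metric preserved by embeddings. Suppose that only finitely many members on a given finite set have prescribed distances and prescribed one-point substructures. The triangle inequality gives condition (i) of Theorem \ref{roelcke}, so the class has a locally Roelcke precompact Galois group.

\subsection{Covers of an ultrahomogeneous structure}

In this example $v$ has arbitrary size. Let $\C$ be a hereditary class of finite two-sorted relational structures with AP and JEP, and write $\bar c$ for the part of $c$ of the first sort. Let $\PP$ consist of the embeddings which are bijective on the first sort. Assume that:
\begin{enumerate}[(a)]
\item the structures $\bar c$ have a universal ultrahomogeneous structure $v$;
\item each $c$ has exactly one amalgam over $\bar c$ with each extension of $\bar c$ contained in the first sort;
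\item each span with one leg in $\PP$ has finitely many amalgams.
\end{enumerate}
Then $\PP$ is a compact class, and the $\PP$-extensions are the embeddings which are bijective on the first sort. By (b), each embedding $\bar c\to v$ determines a unique structure on $v\cup c$ which belongs to $\Ind{\C}$ and extends both $v$ and $c$. So $v$ is universal up to $\PP$.

Let $\chi,\chi':c\to w$, where $w$ is a $\PP$-extension of $v$. Choose $g\in\Aut(v)$ with $g\chi=\chi'$ on $\bar c$. By uniqueness, $g\cup\chi'\chi^{-1}$ is an embedding $v\cup\chi(c)\to w$. It is a $\PP$-extension, and so is the inclusion. Applying Lemma \ref{amalgamation}(i) to these two arrows shows that $v$ is ultrahomogeneous up to $\PP$. By Theorem \ref{main}, $\C$ has a universal ultrahomogeneous structure whose first sort is exactly $v$.

\section{Conclusions and future work}

The automorphisms required by topological Galois theory can be replaced by symmetric correspondences along a compact class, but not by endomorphisms. Two questions remain open. The first is whether the existence of a $\PP$-Fra\"iss\'e sequence, for some compact class $\PP$, characterizes a natural class of groups, as it does in the two cases of section \ref{recognition}. The second is whether a monoid as in Proposition \ref{transitive} can be replaced by a group when it has the amalgamation property as a one-object category.

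\end{document}
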